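\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}

\title{A note on tamed Euler approximations for SDEs\\ with critical singular drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tamed Euler scheme is shown to converge strongly, with every order below one-half, for stochastic differential equations with additive noise whose drift satisfies the critical Ladyzhenskaya--Prodi--Serrin condition. For a drift in $L^q_tL^r_x$ with $d/r+2/q=1$ and $q<\infty$, the error is at most of order $n^{-1/2}\exp(C(\log n)^{1-1/q})$. No method based on $n$ equidistant values of the Wiener process can lower the exponent $1-1/q$. The upper bound follows from an estimate for form-bounded drifts, which also covers drifts in $L^d$ and small singularities of order $1/|x|$.
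\end{abstract}

\section{Introduction}

A stochastic differential equation (SDE) in $\R^d$ with additive noise can be well posed although its drift is unbounded and nowhere continuous. Krylov and R\"ockner \cite{KR} proved strong existence and uniqueness for drifts in $L^q([0,T];L^r(\R^d))$, with $q,r\ge2$, under the strict Ladyzhenskaya--Prodi--Serrin (LPS) condition
\[
\frac dr+\frac2q<1 .
\]
The case of equality is called critical, because the norm of the drift is then invariant under Brownian scaling. It resisted for much longer. After the work of Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM}, strong solutions were constructed by Krylov \cite{K1,K2} for drifts in $L^d$ and in Morrey classes, by R\"ockner and Zhao \cite{RZ} for time-dependent critical drifts, and by Kinzebulatov and Madou \cite{KM} for form-bounded drifts.

The numerical theory has stayed on the subcritical side. Gy\"ongy and Krylov \cite{GK} proved convergence in probability of Euler approximations with measurable drift. Dareiotis, Gerencs\'er and L\^e \cite{DGL} obtained every strong order below one-half for bounded drift. L\^e and Ling \cite{LL} obtained the same orders for suitably tamed schemes under the strict LPS condition, also for multiplicative noise; see \cite{ZZ} for L\'evy noise. Jourdain and Menozzi \cite{JM} proved the weak order $\frac12(1-d/r-2/q)$, which vanishes at criticality. Other recent results require regularity of the drift: Dini continuity in space in \cite{WHLY}, and a weak derivative controlled by a Lyapunov-type function in \cite{JMo}. To the best of our knowledge, no strong rate is known for any scheme in the critical classes. Two basic tools of the subcritical theory fail there. The Zvonkin transformation need not be Lipschitz continuous, and the time integral of the squared drift along a Brownian path can be infinite.

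In this article the critical case is settled for additive noise. The starting point is an idea of Sabanis \cite{S}, who modified the tamed scheme of Hutzenthaler, Jentzen and Kloeden \cite{HJK} in order to treat superlinearly growing drifts. He divided the drift $b$ by $1+n^{-1/2}|b|$, so that one step of the drift is never larger than a typical step of the noise, at the cost of an error of at most $n^{-1/2}|b|^2$. Both features suit the critical problem. The cut-off at height $n^{1/2}$ is the scale-invariant one, and $|b|^2$ is exactly the quantity that a critical condition controls. We show that, after this taming, the $p$-th moments which may be infinite for the SDE grow at most like $n^{d+1}$. The exponent does not depend on $p$, so the loss becomes negligible when $p$ is large. The scheme itself needs no smoothing of the drift.

Some other ingredients are borrowed. Energy estimates for the parabolic systems solved by moments of derivatives go back to \cite{BFGM}. The reduction of the error to additive functionals of Brownian motion by Girsanov's theorem is used in \cite{DGL,LL}, and Lemma \ref{corrector} is a discrete form of the It\^o--Tanaka trick. Existence and uniqueness are proved here only because they come out of the same estimate. The new results are the rates of convergence and the lower bound.

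The following notation is used. Euclidean and Hilbert--Schmidt norms are written $|\cdot|$, and $\nabla a=(\partial_ja_i)_{i,j}$ is the Jacobian matrix of a vector field $a$. The norm of $L^r(\R^d)$ is $\|\cdot\|_r$, with $\|\cdot\|=\|\cdot\|_2$, while $\mathcal L^p$ refers to random variables. The heat semigroup $S_v=e^{v\Delta/2}$, $v\ge0$, always acts on the space variable.

\section{Main Result}

Let $W$ be a $d$-dimensional Wiener martingale on a filtered probability space $(\Omega,\mathcal F,\{\mathcal F_t\},\PP)$ with the usual conditions. Let $T$ be a positive integer, and let $b:[0,\infty)\times\R^d\to\R^d$ be a Borel function which vanishes for $t>T$. Consider the SDE
\begin{equation}\label{sde}
dX(t)=b(t,X(t))\,dt+dW(t),\qquad t\in[0,T],
\end{equation}
where $X(0)$ is any $\mathcal F_0$-measurable random vector. A continuous adapted solution is called \emph{admissible} if, almost surely,
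\[
\int_0^T|b(t,X(t))|\,dt<\infty\quad\text{and}\quad\int_s^T|b(t,X(t))|^2\,dt<\infty\ \text{ for every }s>0 .
\]
The value $s=0$ is excluded because $X(0)$ may be a singular point of $b$.

For $n\ge1$ put $\kappa_n(t)=\lfloor nt\rfloor/n$. The tamed Euler scheme of \cite{S} is
\begin{equation}\label{scheme}
dX_n(t)=b_n(t,X_n(\kappa_n(t)))\,dt+dW(t),\qquad b_n:=\frac{b}{1+n^{-1/2}|b|},
\end{equation}
with $X_n(0)=X(0)$. For $n\le n'$ one has
\begin{equation}\label{taming}
|b_n|\le n^{1/2}\wedge|b|,\qquad |b-b_n|\le n^{-1/2}|b|^2,\qquad |b_{n'}-b_n|\le n^{-1/2}|b_{n'}|^2 .
\end{equation}
The basic assumption is that $b$ is form-bounded.

\medskip
\noindent\textbf{A-1.} There are $\delta\ge0$ and $g:[0,\infty)\to[0,\infty]$, with $G:=\int_0^\infty g(t)\,dt<\infty$, such that
\begin{equation}\label{form}
\|b(t,\cdot)\phi\|^2\le\delta^2\|\nabla\phi\|^2+g(t)\|\phi\|^2
\end{equation}
for all $t\ge0$ and $\phi\in H^1(\R^d)$.

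\begin{theorem}\label{main}
There are constants $c=c(d)>0$ and $K=K(d,T)$ with the following property. Let $p\ge4(d+1)$ and suppose that \textbf{A-1} holds with $\delta\le c/p$. Then \eqref{sde} has a unique admissible solution $X$, this solution is strong, and
\[
\E\Big[\sup_{0\le t\le T}|X(t)-X_n(t)|^p\Big]\le e^{Kp^2(1+G)}\,n^{d+1-p/2}
\]
for all $n\ge1$.
\end{theorem}

\begin{remark}
If $0<\delta\le c/(4d+4)$, the choice $p=c/\delta$ gives the strong order $\frac12-(d+1)\delta/c$. By Hardy's inequality, \textbf{A-1} holds with $\delta=2\beta/(d-2)$ and $g=0$ when $d\ge3$ and $|b(t,x)|\le\beta/|x|$. It holds likewise for finitely many particles in $\R^3$ with interactions bounded by $\beta/|x_i-x_j|$. Some smallness is needed, since for $b=-\beta x/|x|^2$ with large $\beta$ there is no solution starting from the origin; see \cite{BFGM}.
\end{remark}

No smallness is needed under either of the critical LPS conditions.

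\medskip
\noindent\textbf{A-2.} $b\in L^q([0,T];L^r(\R^d))$, where $r\in[2,\infty]$, $r>d$ and $d/r+2/q=1$.

\medskip
\noindent\textbf{A-3.} $d\ge3$ and $b\in C([0,T];L^d(\R^d))$.

\begin{corollary}\label{cor}
Suppose that \textbf{A-2} or \textbf{A-3} holds. Then \eqref{sde} has a unique admissible solution, and for all $p,\epsilon>0$,
\[
\Big(\E\Big[\sup_{0\le t\le T}|X(t)-X_n(t)|^p\Big]\Big)^{1/p}\le C_0\,n^{-1/2+\epsilon},
\]
where $C_0$ does not depend on $n$. Under \textbf{A-2}, the right-hand side can be replaced by
\[
C_0\,n^{-1/2}\exp\big(C_0(\log n)^{1-1/q}\big).
\]
\end{corollary}

The last factor is not an artefact of the proof or of the scheme. In particular, it cannot be replaced by a power of $\log n$.

\begin{proposition}\label{lower}
Let $T=1$ and $X(0)=0$, let $q,r$ be as in \textbf{A-2}, and let $0<\eta<1-1/q$. There are a drift satisfying \textbf{A-2} and a constant $c_0>0$ such that
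\[
\Big(\E\big|X(1)-\Psi\big(W(\tfrac1n),W(\tfrac2n),\dots,W(1)\big)\big|^2\Big)^{1/2}\ge c_0\,n^{-1/2}\exp\big(c_0(\log n)^\eta\big)
\]
for all $n\ge1$ and all Borel maps $\Psi:\R^{dn}\to\R^d$.
\end{proposition}

\section{Moment bounds}

In this section and the next, $p\ge4(d+1)$ is fixed and \textbf{A-1} holds with $\delta\le c/p$. The constant $c=c(d)$ is taken so small that
\begin{equation}\label{small}
\big(2(1+50p\sqrt d)^2+6\big)\delta^2\le\tfrac18,\qquad e^{12}\delta^2\le1 .
\end{equation}
Two kinds of generic constants appear. The letter $K$ denotes a constant depending only on $d$ and $T$, and $C$ denotes a constant of the form $\exp(Kp^2(1+G))$. Thus $K^p$ and $p^{Kp}$ are bounded by $C$. Neither kind depends on $n$, on the probability space or on the initial value. We write $\tau=1/n$, $t_k=k\tau$ and $N=nT$.

Let $\mathcal D$ be the class of real or vector valued Borel functions $F(t,x)$ which satisfy \eqref{form} with the same $\delta$ and with some $g_F$ in place of $g$, where $\int_0^\infty g_F\le G$. By summing over components, \eqref{form} extends to vector valued $\phi$. Let $\mathcal D_n$ consist of those $F\in\mathcal D$ with $|F|^2\le2n$. By Jensen's inequality and the translation invariance of \eqref{form}, both classes are stable under
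\begin{itemize}
\item passing to a function of smaller modulus, and taking convex combinations;
\item the shifts $F\mapsto F(\cdot+u,\cdot)$ with $u\ge0$;
\item the maps $F\mapsto(S_{v(t)}|F|^2)^{1/2}$ and $F\mapsto S_{v(t)}F$, for Borel $v(t)\ge0$.
\end{itemize}
The form of the Gaussian kernel gives, for $0<v\le w\le3v$,
\begin{equation}\label{heat}
|\nabla S_vf|\le Kv^{-1/2}S_{2v}|f|,\qquad|\Delta S_vf|\le Kv^{-1}S_{2v}|f|,\qquad S_v|f|\le KS_w|f| .
\end{equation}
For the analysis only, we introduce $a_n:=S_\tau b_n$ and $F_n:=S_{2\tau}|b_n|$. Both belong to $\mathcal D_n$, and
\begin{equation}\label{grad}
|a_n|\le n^{1/2},\qquad|\nabla a_n|\le Kn^{1/2}F_n\le Kn .
\end{equation}
Let $Z_n$ be the strong solution of
\begin{equation}\label{Zn}
dZ_n(t)=a_n(t,Z_n(t))\,dt+dW(t),\qquad Z_n(0)=X(0).
\end{equation}

\begin{lemma}\label{FK}
Let $a\in\mathcal D$ be a vector field which is bounded together with all its space derivatives, and let $dZ=a(t,Z)\,dt+dW$, $Z(0)=X(0)$. Let $A$ be either $\nabla a$ or $-(\nabla a)^T$, and let
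\[
\partial_tJ(s,t)=A(t,Z(t))J(s,t),\qquad J(s,s)=I .
\]
Then, for $0<s\le t\le T$, the density $\rho(s)$ of $Z(s)$ satisfies $\|\rho(s)\|\le Cs^{-d/4}$. Moreover,
\begin{equation}\label{FKbound}
\E\Big[|J(s,t)|^m\exp\Big(6\int_s^t|F(w,Z(w))|^2dw\Big)\one_{\{|Z(t)-X(0)|\le L\}}\Big]\le CL^{d/2}s^{-d/4}
\end{equation}
for all $F\in\mathcal D$, $L\ge1$ and even integers $0\le m\le25p$.
\end{lemma}

\begin{proof}
By conditioning on $\mathcal F_0$, one may assume that $X(0)=x_0$ is deterministic. The forward Kolmogorov equation and \eqref{form} give
\[
\frac12\frac d{ds}\|\rho\|^2\le-\frac12\|\nabla\rho\|^2+\|a\rho\|\,\|\nabla\rho\|\le-\frac14\|\nabla\rho\|^2+2g_a\|\rho\|^2 .
\]
Since $\|\rho\|_1=1$, Nash's inequality reads $\|\rho\|^{2+4/d}\le K\|\nabla\rho\|^2$. Hence $y(s)=\exp(-4\int_0^sg_a)\|\rho(s)\|^2$ satisfies $y'\le-y^{1+2/d}/K$. This gives $y(s)\le Ks^{-d/2}$, and the first claim follows.

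For the second claim, one may assume that $F$ is bounded together with all its space derivatives. The general case follows by considering $S_\epsilon(|F|\wedge k)$ and using Fatou's lemma. Choose a nonnegative $\phi\in C_c^\infty$ with $\phi(x)=1$ for $|x-x_0|\le L$ and $\|\phi\|\le KL^{d/2}$. Let $\iota=I^{\otimes m/2}\in(\R^d)^{\otimes m}$, so that $\langle\iota,y^{\otimes m}\rangle=|y|^m$ and $|\iota|=d^{m/4}$. Fix $t$, write $\E_{s,x}$ for the expectation when $Z(s)=x$, and define the tensor valued function
\[
u(s,x)=\E_{s,x}\Big[\phi(Z(t))\exp\Big(6\int_s^t|F(w,Z(w))|^2dw\Big)\big(J(s,t)^T\big)^{\otimes m}\iota\Big].
\]
It is smooth and rapidly decreasing in $x$, and Lipschitz continuous in $s$. By the Feynman--Kac formula, $u(t)=\phi\iota$ and, for almost every $s$,
\[
\partial_su+\tfrac12\Delta u+a\cdot\nabla u+V^Tu+6|F|^2u=0,\qquad V:=\sum_{i=1}^mI^{\otimes(i-1)}\otimes A\otimes I^{\otimes(m-i)} .
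\]
The matrix $A$ equals $\sum_j\partial_j(ae_j^T)$ or $-\sum_j\partial_j(e_ja^T)$. Therefore $V=\sum_j\partial_jV_j$, where each $V_j$ has operator norm at most $m|a|$. Integration by parts yields
\[
\Big|\int\langle u,V^Tu\rangle\,dx\Big|\le2m\sqrt d\,\big\||a|u\big\|\,\|\nabla u\| .
\]
With $M=1+2m\sqrt d$, it follows from \eqref{form} and \eqref{small} that
\begin{align*}
-\frac12\frac d{ds}\|u\|^2&\le-\frac12\|\nabla u\|^2+M\big\||a|u\big\|\,\|\nabla u\|+6\big\||F|u\big\|^2\\
&\le-\frac38\|\nabla u\|^2+2M^2\big\||a|u\big\|^2+6\big\||F|u\big\|^2\le(2M^2g_a+6g_F)\|u\|^2 .
\end{align*}
Gronwall's lemma gives $\|u(s)\|\le CL^{d/2}$. Finally,
\[
|J|^m\le d^{m/2}\sum_{i=1}^d|Je_i|^m=d^{m/2}\sum_{i=1}^d\big\langle(J^T)^{\otimes m}\iota,e_i^{\otimes m}\big\rangle .
\]
By the Markov property, the left-hand side of \eqref{FKbound} is thus at most $d^{m/2+1}\|\rho(s)\|\,\|u(s)\|$.
\end{proof}

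The bound \eqref{FKbound} degenerates as $s\to0$. Taming allows one to stop at $s=\tau$.

\begin{lemma}\label{moments}
Let $F\in\mathcal D_n$, and let $Y(t)$ be any one of $Z_n(t)$, $X(0)+W(t)$ and $X(0)+W(\kappa_n(t))$. Then
\begin{equation}\label{exp}
\E\exp\Big(6\int_0^T|F(t,Y(t))|^2dt\Big)\le Cn^d .
\end{equation}
Moreover, the solution of $J'(t)=\nabla a_n(t,Z_n(t))J(t)$, $J(0)=I$, satisfies
\begin{equation}\label{jac}
\E\sup_{t\le T}\big(|J(t)|+|J(t)^{-1}|\big)^{24p}\le Cn^{d+1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{grad} and $|F|^2\le2n$, the random variables in \eqref{exp} and \eqref{jac} are bounded by $e^{Kpn}$. The event $\{\sup_{t\le T}|W(t)|>n\}$ has probability at most $Ke^{-n^2/K}$, so it contributes at most $e^{Kp^2}$ to each expectation. Outside this event, $|W(t)|$ and $|Z_n(t)-X(0)|$ are at most $L:=n+Tn^{1/2}$.

Over an interval of length $\tau$, the integral of $|F|^2$ is at most $2$, and the norms of $J$ and $J^{-1}$ change at most by a factor $K$. For the first two choices of $Y$, \eqref{exp} therefore follows from Lemma \ref{FK} with $s=\tau$, $m=0$ and $a=a_n$ or $a=0$. Next, $(J^{-1})^T$ solves the linear equation with $A=-(\nabla a_n)^T$. Apply Lemma \ref{FK} with both choices of $A$, with $F=0$, $s=\tau$, $t=t_k$ and an even $m\in[24p,25p]$. Summing over $k\le N$ gives \eqref{jac}.

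It remains to treat the third choice of $Y$, where one may take $X(0)=x_0$. Put
\[
v_k(x)=\int_{t_k}^{t_{k+1}}|F(t,x)|^2dt\in[0,2],\qquad G_k=\int_{t_k}^{t_{k+1}}g_F(t)\,dt .
\]
Then $e^{6v_k}\le1+\frac12e^{12}v_k$. For $\phi\in L^2$ and $\chi=S_{\tau/2}\phi$, \eqref{form} and \eqref{small} give
\[
\int e^{6v_k}\chi^2dx\le\|\chi\|^2+\frac\tau2\|\nabla\chi\|^2+KG_k\|\chi\|^2\le(1+KG_k)\|\phi\|^2 .
\]
The last step uses Plancherel's theorem and $(1+y)e^{-y}\le1$. Thus the nonnegative self-adjoint operator $P_k=S_{\tau/2}e^{6v_k}S_{\tau/2}$ has norm at most $1+KG_k$ on $L^2$. If $\phi$ is the indicator of the ball with centre $x_0$ and radius $n$, then
\begin{align*}
\E\Big[\exp\Big(6\sum_{k=0}^{N-1}v_k(x_0+W(t_k))\Big)\one_{\{|W(T)|\le n\}}\Big]&=e^{6v_0(x_0)}\big(S_{\tau/2}P_1\cdots P_{N-1}S_{\tau/2}\phi\big)(x_0)\\
&\le Kn^{d/4}e^{KG}\|\phi\|\le Cn^d .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{girsanov}
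Let $B$ be a Wiener martingale under a probability measure $\Q$. Let $\gamma$ be progressively measurable, with $\int_0^T|\gamma|^2dt$ bounded, and put
\[
\Lambda=\E_\Q\exp\Big(6\int_0^T|\gamma|^2dt\Big),\qquad\frac{d\Q'}{d\Q}=\exp\Big(\int_0^T\gamma\,dB-\frac12\int_0^T|\gamma|^2dt\Big).
\]
Then, for every random variable $\zeta\ge0$,
\[
\E_{\Q'}\zeta\le\Lambda^{1/4}(\E_\Q\zeta^2)^{1/2}\qquad\text{and}\qquad\E_\Q\zeta\le\Lambda^{1/4}(\E_{\Q'}\zeta^2)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $D=d\Q'/d\Q$, $M=\int_0^T\gamma\,dB$ and $I=\int_0^T|\gamma|^2dt$. Then $D^2=(e^{4M-8I})^{1/2}e^{3I}$ and $D^{-1}=(e^{-2M-2I})^{1/2}e^{3I/2}$. The two brackets have $\Q$-mean one. By the Cauchy--Schwarz inequality, $\E_\Q D^2$ and $\E_\Q D^{-1}$ are at most $\Lambda^{1/2}$. A second application of the same inequality gives both claims.
\end{proof}

\section{Proof of Main Result}

The scheme, the processes $Z_{n'}$ and any admissible solution will all be compared with $Z_n$. In the next two lemmas, $v\in[0,\tau]$ is a constant, and $\pi$ is either the identity or $\kappa_n$.

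\begin{lemma}\label{corrector}
Let $Y=X(0)+B$, where $B$ is a Wiener martingale under $\Q$. Define
\[
\varrho(t)=S_vb_n(t,Y(\pi(t)))-a_n(t,Y(t)),\qquad\psi_k=\E_\Q\Big[\int_{t_k}^T\varrho(t)\,dt\,\Big|\,\mathcal F_{t_k}\Big].
\]
There is a random variable $\Sigma\ge1$, with $\E_\Q\Sigma^{4p}\le Cn^d$, such that
\[
\int_0^T|\varrho(t)|^2dt\le K\Sigma,\qquad\sum_{k=0}^N|\psi_k|^2\le K\tau\log^2(2N)\,\Sigma .
\]
\end{lemma}

\begin{proof}
Put $v_1(t)=v+\pi(t)-\kappa_n(t)$ and $v_2(t)=\tau+t-\kappa_n(t)$. Both lie in $[0,2\tau]$. For $j\ge0$ let
\[
D_j(t,\cdot)=\big(S_{v_1(t)+j\tau}-S_{v_2(t)+j\tau}\big)b_n(t+j\tau,\cdot).
\]
Since $\pi(t+j\tau)=\pi(t)+j\tau$, and $b_n$ vanishes after time $T$, the Markov property gives
\[
\psi_k=\int_{t_k}^{t_{k+1}}\sum_{j=0}^ND_j(t,Y(t_k))\,dt\quad(k<N),\qquad\psi_N=0 .
\]
Clearly $|D_0|\le S_{v_1}|b_n|+S_{v_2}|b_n|$. For $j\ge1$, \eqref{heat} yields
\[
|D_j(t,\cdot)|\le\frac12\int_{j\tau}^{(j+2)\tau}|\Delta S_wb_n(t+j\tau,\cdot)|\,dw\le\frac Kj\,S_{6j\tau}|b_n|(t+j\tau,\cdot).
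\]
By the stability properties of $\mathcal D_n$, it follows that $\sum_{j\le N}|D_j|\le K\log(2N)F$ for some $F\in\mathcal D_n$. The Cauchy--Schwarz inequality now gives both bounds with
\[
\Sigma=1+\int_0^T\Big(|S_vb_n(t,Y(\pi(t)))|^2+|a_n(t,Y(t))|^2+F(t,Y(\kappa_n(t)))^2\Big)dt .
\]
The moment bound follows from \eqref{exp}, because $y^{4p}\le Ce^y$ for $y\ge0$.
\end{proof}

\begin{lemma}\label{compare}
Let $Y(t)=X(0)+\int_0^t\beta(s)\,ds+W(t)$, where $\beta$ is progressively measurable and $\int_0^T|\beta|^2dt$ is bounded. Let $\Q$ be the Girsanov measure under which $B=Y-X(0)$ is a Wiener martingale on $[0,T]$. For a stopping time $\nu\le T$, put
\[
\zeta=n^{1/2}\int_0^\nu\big|\beta(t)-S_vb_n(t,Y(\pi(t)))\big|\,dt .
\]
Suppose that, for some $H\ge1$,
\begin{equation}\label{hyp}
\E_\Q\exp\Big(6\int_0^T|\beta|^2dt\Big)\le Hn^d\qquad\text{and}\qquad\E_\Q e^\zeta\le Hn^d .
\end{equation}
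Then
\[
\E\Big[\sup_{t\le\nu}|Y(t)-Z_n(t)|^p\Big]\le CHn^{d+1-p/2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: interpolation.} For $\theta\in[0,1]$, let
\[
W^\theta(t)=W(t)+\theta\int_0^t\big(\beta(s)-a_n(s,Y(s))\big)ds ,
\]
and let $Y^\theta$ solve \eqref{Zn} with $W^\theta$ in place of $W$. Then $Y^0=Z_n$ and $Y^1=Y$. Let $J$ solve $J'=\nabla a_n(t,Y^\theta)J$, $J(0)=I$, and put $U=J^{-1}$. Both processes are adapted and bounded. Differentiating the equation for $Y^\theta$ pathwise, one obtains
\begin{equation}\label{variation}
\partial_\theta Y^\theta(t)=J(t)\int_0^tU(s)\big(\beta(s)-a_n(s,Y(s))\big)ds .
\end{equation}
By Jensen's inequality, it suffices to bound $\E\Theta^p$ uniformly in $\theta$, where $\Theta=\sup_{t\le\nu}|\partial_\theta Y^\theta(t)|$.

\emph{Step 2: the derivative of the flow.} One has
\[
W^\theta(t)=B(t)-\int_0^t\gamma(s)\,ds,\qquad\gamma(t):=(1-\theta)\beta(t)+\theta a_n(t,Y(t)).
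\]
By convexity, \eqref{hyp} and \eqref{exp}, the constant $\Lambda$ of Lemma \ref{girsanov} is at most $CHn^d$. Under the corresponding measure $\Q'$, the process $W^\theta$ is a Wiener martingale, so Lemma \ref{moments} applies to $Y^\theta$. Hence
\[
\Gamma:=1+\sup_{t\le T}\big(|J(t)|+|U(t)|\big)+\int_0^TF_n(t,Y^\theta(t))^2dt
\]
satisfies $\E_{\Q'}\Gamma^{24p}\le Cn^{d+1}$. Lemma \ref{girsanov} then gives
\begin{equation}\label{Gamma}
\E_\Q\Gamma^{12p}\le CHn^{d+1}.
\end{equation}
Let $I_k=[t_k,t_{k+1}]$, $U_k=U(t_k)$ and $\alpha_k=\sup_{t\in I_k}|U(t)-U_k|$. Since $U'=-U\nabla a_n(t,Y^\theta)$, \eqref{grad} implies
\[
\alpha_k\le K\Gamma\Big(\int_{I_k}F_n(t,Y^\theta(t))^2dt\Big)^{1/2},\qquad\text{and so}\qquad\sum_{k<N}\alpha_k^2\le K\Gamma^3 .
\]

\emph{Step 3: summation by parts.} Let $\varrho$, $\psi_k$ and $\Sigma$ be as in Lemma \ref{corrector}. Replace $\Sigma$ by $\Sigma+\zeta$, so that
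\begin{equation}\label{Sigma}
\E_\Q\Sigma^{4p}\le CHn^d .
\end{equation}
Put $\varepsilon=\tau^{1/2}\log(2N)$ and $w_k=\int_{I_k}|\varrho|\,dt$. The bounded random variables
\[
\mu_k=\int_{I_k}\varrho\,dt+\psi_{k+1}-\psi_k
\]
are martingale differences under $\Q$. By Lemma \ref{corrector},
\begin{equation}\label{squares}
\sum_{k<N}\big(w_k^2+|\psi_k|^2+|\mu_k|^2\big)\le K\varepsilon^2\Sigma .
\end{equation}
For $t\in I_l$, summation by parts gives
\begin{align*}
\int_0^tU\varrho\,ds={}&\sum_{k<l}U_k\mu_k+U_0\psi_0-U_l\psi_l+\sum_{k<l}(U_{k+1}-U_k)\psi_{k+1}\\
&+\sum_{k<l}\int_{I_k}(U(s)-U_k)\varrho(s)\,ds+\int_{t_l}^tU\varrho\,ds .
\end{align*}
By the Cauchy--Schwarz inequality, Step 2 and \eqref{squares}, each term after the first is bounded by $K\varepsilon\Gamma^{3/2}\Sigma^{1/2}$. Moreover,
\[
\int_0^\nu\big|\beta(s)-a_n(s,Y(s))-\varrho(s)\big|\,ds=\tau^{1/2}\zeta\le K\varepsilon\Sigma .
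\]
It follows from \eqref{variation} that
\[
\Theta\le\Gamma M^*+K\varepsilon\Gamma^3\Sigma,\qquad M^*:=\max_{l\le N}\Big|\sum_{k<l}U_k\mu_k\Big| .
\]

\emph{Step 4: moments.} The Burkholder--Davis--Gundy inequality for the $4p$-th moment holds with a constant $(Kp)^{4p}\le C$. Together with \eqref{Gamma}--\eqref{squares}, it gives
\[
\E_\Q(M^*)^{4p}\le C\varepsilon^{4p}\,\E_\Q\big[\Gamma^{4p}\Sigma^{2p}\big]\le CH\varepsilon^{4p}n^{d+1}.
\]
By the Cauchy--Schwarz inequality, \eqref{Gamma} and \eqref{Sigma}, one then has $\E_\Q\Theta^{2p}\le CH\varepsilon^{2p}n^{d+1}$. Lemma \ref{girsanov} with $\gamma=\beta$, for which $\Q'=\PP$, yields
\[
\E\Theta^p\le CH\varepsilon^pn^{d/4+(d+1)/2}.
\]
Since $\varepsilon^p\le Cn^{1/4-p/2}$, the proof is complete.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
\emph{Step 1: the error estimate.} Apply Lemma \ref{compare} to $Y=X_n$, with $\nu=T$, $v=0$ and $\pi=\kappa_n$. Then $\zeta=0$, and \eqref{hyp} holds with $H=C$ by \eqref{exp}. Hence
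\begin{equation}\label{XnZn}
\E\sup_{t\le T}|X_n(t)-Z_n(t)|^p\le Cn^{d+1-p/2}.
\end{equation}
Next, let $n\le n'\le2n$ and apply the lemma to $Y=Z_{n'}$, with $\nu=T$, $v=1/n'$ and $\pi(t)=t$. By \eqref{taming},
\[
\zeta\le\int_0^T\big(S_v|b_{n'}|^2\big)(t,Y(t))\,dt .
\]
Both $a_{n'}$ and $(S_v|b_{n'}|^2)^{1/2}$ belong to $\mathcal D_n$, so \eqref{hyp} again holds with $H=C$. Thus \eqref{XnZn} also holds with $Z_{n'}$ in place of $X_n$.

Since $\frac12-\frac{d+1}p\ge\frac14$, the $\mathcal L^p$-norms of these differences can be summed along the powers of two. Every interval $[n,2n]$ contains such a power. Consequently, there is a continuous process $X$, adapted to the completed filtration of $X(0)$ and $W$, such that
\begin{equation}\label{XZn}
\E\sup_{t\le T}|X(t)-Z_n(t)|^p\le Cn^{d+1-p/2}
\end{equation}
for all $n$. Together with \eqref{XnZn}, this is the asserted estimate.

\emph{Step 2: $X$ is an admissible solution.} By Lemma \ref{FK}, the density of $Z_n(t)$ has $L^2$-norm at most $Ct^{-d/4}$. By \eqref{XZn}, $X(t)$ has a density with the same bound. Testing \eqref{form} with translates of a cut-off function gives
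\[
\sup_{y\in\R^d}\int_0^T\int_{|x-y|\le1}|b(t,x)|^2\,dx\,dt<\infty .
\]
Hence $a_n\to b$ in $\mathbb H_L:=L^2([0,T]\times\{|x|\le L\})$ for every $L$. Let $s>0$, and let $\Omega_{n,L}$ be the event that $|X|$ and $|Z_n|$ stay below $L$ on $[0,T]$. For every bounded continuous $h$,
\begin{align*}
\E\Big[\one_{\Omega_{n,L}}\int_s^T|a_n(t,Z_n(t))-b(t,X(t))|\,dt\Big]\le{}&Cs^{-d/4}\big(\|a_n-h\|_{\mathbb H_L}+\|b-h\|_{\mathbb H_L}\big)\\
&+\E\int_s^T|h(t,Z_n(t))-h(t,X(t))|\,dt .
\end{align*}
Let $n\to\infty$, then $h\to b$ in $\mathbb H_L$, and then $L\to\infty$. This shows that the integral on the left tends to zero in probability. Therefore $X$ satisfies \eqref{sde} on $[s,T]$.

The same argument applies with $b$ in place of $a_n$. Along a subsequence, one therefore has $b(t,Z_n(t))\to b(t,X(t))$ for almost every $(t,\omega)$, and $Z_n\to X$ uniformly, almost surely. Fatou's lemma and \eqref{FKbound}, with $F=b$ and $m=0$, give
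\[
\E\Big[\exp\Big(6\int_s^T|b(t,X(t))|^2dt\Big)\one_{\{|X(T)-X(0)|<L\}}\Big]\le CL^{d/2}s^{-d/4}.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely $\int_{2^{-k}}^T|b(t,X(t))|^2dt\le dk$ for all large $k$. The integral of $|b(t,X(t))|$ over $[2^{-k},2^{1-k}]$ is then at most $(dk2^{-k})^{1/2}$, which is summable. Letting $s\to0$ shows that $X$ is an admissible solution.

\emph{Step 3: uniqueness.} Let $Y$ be an admissible solution and fix $s\in(0,T)$. The drift $b(s+\cdot,\cdot)$ belongs to $\mathcal D$. All the above therefore applies, with the same constants, to this drift, the noise $W(s+\cdot)-W(s)$ and the initial value $Y(s)$. Denote the resulting processes by $Z_n^{s,Y}$ and $X^{s,Y}$. For $R>0$ let
\[
\nu=\inf\Big\{t:\int_s^{s+t}|b(w,Y(w))|^2dw\ge R\Big\}\wedge(T-s),\qquad\beta(t)=b(s+t,Y(s+t))\one_{\{t<\nu\}} .
\]
The process defined by $\beta$ in Lemma \ref{compare} agrees with $Y(s+\cdot)$ on $[0,\nu]$. Take $v=0$ and $\pi(t)=t$. Then $\zeta\le R$ by \eqref{taming}, so \eqref{hyp} holds with $H=e^{6R}$. Letting $n\to\infty$ and then $R\to\infty$, one obtains $Y(s+\cdot)=X^{s,Y}$ on $[0,T-s]$.

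Let $\bar Y$ be a second admissible solution with the same initial value. By \eqref{grad} and Gronwall's lemma,
\[
|Z_n^{s,Y}-Z_n^{s,\bar Y}|\le e^{Kn}|Y(s)-\bar Y(s)| .
\]
Applying \eqref{XZn} to both shifted solutions gives
\[
\E\Big[1\wedge\sup_{s\le t\le T}|Y(t)-\bar Y(t)|\Big]\le Cn^{-1/4}+\E\big[1\wedge e^{Kn}|Y(s)-\bar Y(s)|\big].
\]
Let first $s\to0$ and then $n\to\infty$. It follows that $Y=\bar Y$.
\end{proof}

\section{Rate of Convergence}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
Suppose that \textbf{A-3} holds. The set $\{b(t,\cdot):t\le T\}$ is compact in $L^d$, so $\sup_t\|b(t,\cdot)\one_{\{|b|>k\}}\|_d\to0$ as $k\to\infty$. By Sobolev's inequality, \textbf{A-1} holds for every $\delta>0$, with $g$ constant on $[0,T]$. Theorem \ref{main} thus applies for arbitrarily large $p$, which proves the claim.

Suppose that \textbf{A-2} holds. The H\"older, Gagliardo--Nirenberg and Young inequalities give, for every $\delta>0$,
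\[
\|b(t,\cdot)\phi\|^2\le C_1\|b(t,\cdot)\|_r^2\,\|\nabla\phi\|^{2d/r}\|\phi\|^{4/q}\le\delta^2\|\nabla\phi\|^2+C_2\,\delta^{2-q}\|b(t,\cdot)\|_r^q\,\|\phi\|^2 .
\]
Here and below, the constants $C_i$ do not depend on $\delta$, $n$ or $p'$. Given $p'\ge4(d+1)$, take $\delta=c/p'$, so that $G\le C_3(p')^{q-2}$. By uniqueness, the solution given by Theorem \ref{main} does not depend on $p'$. The $\mathcal L^{p'}$-norm of the error is therefore at most
\[
n^{-1/2}\exp\Big(C_4(p')^{q-1}+\frac{(d+1)\log n}{p'}\Big).
\]
The choice $p'=\max\{p,\,4(d+1),\,(\log n)^{1/q}\}$ gives the second bound of the corollary, which implies the first.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{lower}}]
\emph{Step 1: the drift.} Let $c_1=c_1(d)>0$ be a lower bound for the mass which a Gaussian law gives to the ball $\{|x|\le\frac12\}$, when its mean lies in this ball and its covariance is $wI$ with $w\in[\frac12,1]$. Put $\epsilon=\min\{c_1/2,\,1/100\}$. Let $f$ be the odd function with $f(y)=y$ on $[0,1]$ and $f(y)=(1-\epsilon(y-1))^+$ for $y\ge1$. Writing $x=(x_1,x')$, define, for $0<t\le1$,
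\[
b(t,x)=\frac{\ell(t)}{\sqrt t}\,f\Big(\frac{x_1}{\sqrt t}\Big)\one_{\{|x'|\le\sqrt t\}}\,e_1,\qquad\ell(t)=\frac18\Big(\log\frac et\Big)^{\eta-1},
\]
and set $b=0$ at all other times. The indicator is omitted if $d=1$. By scaling, $\|b(t,\cdot)\|_r^q$ is a constant multiple of $\ell(t)^q/t$. This is integrable because $(1-\eta)q>1$, so \textbf{A-2} holds. By Theorem \ref{main}, $X=\Phi(W)$ for a measurable map $\Phi$.

\emph{Step 2: a shift which the grid does not see.} Let
\[
k(t)=\tfrac14\sqrt n\,\big(\min\{t,\tau-t\}\big)^+,\qquad\bar W=W+ke_1,\qquad\bar X=\Phi(\bar W).
\]
The paths $W$ and $\bar W$ agree on the grid, and $\int_0^1|k'|^2dt=1/16$. By the Cameron--Martin theorem, the law of $\bar W$ has a density with respect to the Wiener measure, of $\mathcal L^2$-norm $e^{1/32}$. In particular, $\bar X$ solves \eqref{sde} driven by $\bar W$. Writing $\Psi$ for the common value of the approximation, one obtains
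\begin{equation}\label{twopoint}
\E|\bar X(1)-X(1)|\le\E|\bar X(1)-\Psi|+\E|X(1)-\Psi|\le3\big(\E|X(1)-\Psi|^2\big)^{1/2}.
\end{equation}

\emph{Step 3: the effect of the shift.} The last $d-1$ coordinates of $X$, $\bar X$ and $W$ coincide. Hence $D=\bar X_1-X_1-k$ satisfies
\[
D'(t)=a(t)\big(D(t)+k(t)\big),\qquad-\epsilon\frac{\ell(t)}t\le a(t)\le\frac{\ell(t)}t,
\]
where $a(t)$ is the difference quotient of $b_1$ in its first space variable. We set $a(t)=\ell(t)/t$ when $\bar X(t)=X(t)$. The bounds $|b|\le1/(8\sqrt t)$ and $k(t)\le\sqrt t/4$ show that
\[
|D(t)|\le\tfrac12\sqrt t,\qquad|X(t)-W(t)|\vee|\bar X(t)-W(t)|\le\tfrac12\sqrt t .
\]
Consequently, $a(t)=\ell(t)/t$ whenever $|W(t)|\le\sqrt t/2$. For $s\le\tau$, the factor $\exp(\int_s^\tau a)$ lies between $(s/\tau)^{1/8}$ and $(\tau/s)^{1/8}$. Its product with $D(s)$ therefore tends to zero as $s\to0$, and variation of constants gives
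\[
D(\tau)=\int_0^\tau a(s)k(s)\exp\Big(\int_s^\tau a\Big)ds,\qquad\bar X_1(1)-X_1(1)=D(\tau)\exp\Big(\int_\tau^1a\Big).
\]

Let $E$ be the event that $|W(t)|\le\sqrt t/2$ for all $t\in[\tau/4,\tau/2]$. Its probability is positive and, by scaling, does not depend on $n$. The function $\ell$ is increasing and $\ell(\tau/4)\ge\ell(\tau)/3$. On $E$, the interval $[\tau/4,\tau/2]$ therefore contributes at least $\ell(\tau)\sqrt\tau/96$ to $D(\tau)$. The negative part of the integrand has integral at most
\[
\epsilon\,\ell(\tau)\frac{\sqrt n}4\int_0^\tau\Big(\frac\tau s\Big)^{1/8}ds=\frac27\,\epsilon\,\ell(\tau)\sqrt\tau .
\]
Thus $D(\tau)\ge\ell(\tau)\sqrt\tau/200$ on $E$.

For $t\ge\tau$, the choice of $c_1$ gives $\PP(|W(t)|\le\sqrt t/2\mid E)\ge c_1$. Hence $\E[a(t)\mid E]\ge c_1\ell(t)/(2t)$. By Jensen's inequality,
\[
\E|\bar X(1)-X(1)|\ge\frac{\PP(E)\,\ell(\tau)\sqrt\tau}{200}\exp\Big(\frac{c_1}2\int_\tau^1\frac{\ell(t)}t\,dt\Big).
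\]
The last integral equals $((\log(en))^\eta-1)/(8\eta)$. The factor $\ell(\tau)$ is a power of $\log(en)$ and can be absorbed by decreasing the constant in the exponent. In view of \eqref{twopoint}, this proves the proposition.
\end{proof}

\end{document}
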